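\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rpos}{\R_{>0}}
\newcommand{\eps}{\varepsilon}

\title{Approximately Path-Independent Deleveraging Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the log-exponential characterisation of auto-deleveraging rules, due to Schlegel and Mamageishvili, is stable. If a continuous rule satisfies equal treatment, consistency and path independence up to an additive error $\eps$, then it follows a member of their family to within $C\eps$ per account. The constant is absolute: it does not depend on positions, equities or the number of accounts. The linear rate is optimal. Under a much weaker regularity condition than continuity, the same bound holds once the family is closed under priority between equity tiers. This version applies to rules that trade whole lots, for which the exact axioms are incompatible. Stability fails without regularity. It also fails without equal treatment, although the exact rules can be classified without either assumption.
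\end{abstract}

\section{Introduction}

When a futures exchange cannot absorb the loss of a bankrupt account, it closes positions on the other side of the market. An auto-deleveraging (ADL) rule decides how much of each position survives. \citet[Theorem~2.2]{sm} show that equal treatment of equal accounts, continuity, consistency and path independence leave only the extended log-exponential family. The family contains proportional division and water-filling, and its parameters can be used to trade fairness against platform risk.

These axioms are exact identities, and an implemented rule cannot satisfy them. Positions come in lots, and one lot cannot be shared by two identical accounts. The conflict goes beyond tie-breaking. With indivisible units, consistency and path independence allow only rules that serve accounts in a fixed order \citep{moulin}, however small the unit is. The exact theories for divisible and indivisible positions thus give very different answers. What an exchange can ask for is that the axioms hold up to a rounding error. We determine which rules meet this requirement.

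The answer is that they are the roundings of the exact rules. Suppose a continuous rule violates each axiom by at most $\eps$ units of the asset. Theorem~\ref{thm:main} gives a single member of the extended log-exponential family such that, in every problem, all residual positions lie within $C\eps$ of its schedules at a common clearing level. Here $C$ is an absolute constant, so the error does not accumulate as positions grow or accounts are added. Consistency is needed only for pairs, and path independence only for two-account problems. Continuity can be replaced by a regularity condition that also makes sense for lots. The conclusion then allows equities to be sorted into priority tiers. Setting $\eps=0$ recovers the theorem of Schlegel and Mamageishvili.

\citet{schlegel} has classified the exact rules without assuming continuity or equal treatment, so it is natural to expect stability in the same generality. Section~\ref{sec:limits} shows that this is false. If either equal treatment or regularity is dropped, then for every $\eps>0$ some rule satisfies the remaining hypotheses and is at infinite distance from the corresponding exact rules.

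The existing proofs rest on parametric representations and on iterating the maps that send positions to residuals. The representations require exact consistency, and iteration adds an error at every step. We work instead with unbounded plane curves whose arcs approximate two-account paths of awards. Path independence prevents two such curves from crossing twice by more than $O(\eps)$, and consistency allows them to be composed. These two facts identify the curves up to $O(\eps)$.

\paragraph{Related literature.}
The account model and the risk optimality of water-filling are due to \citet{campbell}. The axioms are those of \citet{sm}. \citet{anchuri} studies a variance-minimising rule and measures its departures from consistency and path independence on market data.

In claims problems, path independence is known as composition down and composition up. \citet{moulin} characterises the consistent rules with both properties for indivisible units and, under scale invariance, for a divisible good. Priority classes appear in his classification. \citet{chambers} describes the rules satisfying both composition axioms as difference rules and constructs consistent non-homogeneous examples. The most general exact result is the December 2026 version of \citet{schlegel}. There, claimants form priority classes, and every class with at least three members uses a log-exponential rule or a weighted version of constrained equal awards or constrained equal losses. Our tiered family is his, with equities in place of claimants, and we claim no novelty for the case $\eps=0$. We know of no earlier stability result for these characterisations.

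Our notion of stability is that of \citet{hyers}. The curves in our proof are approximate versions of those underlying Chambers's two-claimant rules, and the division of directions into straight rays and the cones between them follows Moulin's two-agent analysis. One step is a quantitative form of the characterisation of power sums by \citet{bohnenblust}, which we prove in Lemma~\ref{lem:assoc}.

\section{Model and characterisation}\label{sec:model}

\subsection{Accounts, rules and approximate path independence}

Accounts are labelled by positive integers. Account $i$ has a \textbf{position} $q_i\ge0$ and an \textbf{equity} $e_i>0$. A \textbf{problem} $(q,e,E)$ lists these data for a finite population, together with a \textbf{target} $E\in[0,\sum_iq_i]$. A \textbf{rule} $r$ selects at each problem \textbf{residual positions} $r_i$ that are feasible:
\[
 0\le r_i\le q_i,\qquad \sum_ir_i=E.
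\]
In the \textbf{divisible model}, these quantities are real. In the \textbf{lot model}, positions, targets and residuals are multiples of a lot size $\eta>0$.

Write $\|\cdot\|$ for the maximum norm and fix a \textbf{tolerance} $\eps\ge0$.

\medskip\noindent\textbf{$\eps$-equal treatment.}
If $(q_i,e_i)=(q_j,e_j)$, then $|r_i-r_j|\le\eps$.

\medskip\noindent\textbf{$\eps$-consistency.}
If $a=r(q,e,E)$ and $S=\{i,j\}$ is a pair of accounts in the problem, then
\[
 \|r(q_S,e_S,a_i+a_j)-a_S\|\le\eps.
\]

\noindent\textbf{$\eps$-path independence.}
For two-account profiles and $0\le E\le E'\le\sum_iq_i$,
\begin{align}
 \bigl\|r\bigl(r(q,e,E'),e,E\bigr)-r(q,e,E)\bigr\|&\le\eps,\tag{DPI}\\
 \bigl\|r(q,e,E)+r\bigl(q-r(q,e,E),e,E'-E\bigr)-r(q,e,E')\bigr\|&\le\eps.\tag{UPI}
\end{align}
The first inequality concerns downward revisions of the target and the second upward revisions.

\medskip\noindent\textbf{Regularity.}
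The rule has at least one of the following two properties.
\begin{enumerate}
\item[(R1)] On two-account problems, residuals are continuous in the target (divisible model) or nondecreasing in the target (lot model).
\item[(R2)] If $e_i=e_j$, then $|r_i-r_j|\le|q_i-q_j|+\eps$.
\end{enumerate}
Neither property restricts the dependence on equity. At $\eps=0$ regularity is automatic, because (DPI) makes residuals nondecreasing, and hence $1$-Lipschitz, in the target.

\subsection{The tiered log-exponential family}

Let $\varphi_b(q)=(\exp(bq)-1)/b$ for $b\ne0$, and $\varphi_0(q)=q$. On a set $X$ of equities, take any function $b:X\to\R$ or $w:X\to\Rpos$ and one of the schedules
\[
 F_\lambda(q,x)=\varphi_{b(x)}^{-1}\bigl(\lambda\varphi_{b(x)}(q)\bigr),\quad
 F_\lambda(q,x)=\min\{q,w(x)\lambda\},\quad
 F_\lambda(q,x)=\max\{0,q-w(x)\lambda\},
\]
with $\lambda\in[0,1]$ in the first case and $\lambda\ge0$ in the others. Setting $r_i=F_\lambda(q_i,e_i)$ at a \textbf{clearing level} $\lambda$ that meets the target gives a \textbf{finite} rule, weighted \textbf{constrained equal awards} (CEA) and weighted \textbf{constrained equal losses} (CEL), respectively. The \textbf{extended log-exponential family} of \citet{sm} consists of these rules with $X=\Rpos$ and $b$ or $w$ continuous.

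A \textbf{tiered rule} partitions $\Rpos$ into linearly ordered \textbf{tiers} and uses one of the three constructions in each tier. No account is reduced until all positions in lower tiers are closed. Tiered rules satisfy the axioms above with $\eps=0$. Indeed, the verification in \citet[Appendix~A]{sm} does not use continuity of $b$ or $w$ for these axioms, and ordering tiers by priority preserves them. Tiered rules also satisfy (R2), since each schedule is $1$-Lipschitz in $q$.

A rule $r$ is \textbf{within $\delta$} of a rule $r^*$ of the divisible model if every problem $(q,e,E)$ admits a target $E'$ with
\[
 \|r(q,e,E)-r^*(q,e,E')\|\le\delta.
\]
For tiered $r^*$, this says that all accounts are within $\delta$ of their schedules at one clearing level. With $n$ accounts we have $|E-E'|\le n\delta$. Since $r^*$ is monotone in the target, the two rules are also close at the same target:
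\begin{equation}\label{eq:average}
 \frac1n\sum_i\bigl|r_i(q,e,E)-r_i^*(q,e,E)\bigr|\le2\delta.
\end{equation}

\begin{theorem}[Stable characterisation]\label{thm:main}
There is an absolute constant $C$ such that the following statements hold in both models, for all $\eps,\delta\ge0$.
\begin{enumerate}
\item[(i)] A regular rule satisfying $\eps$-equal treatment, $\eps$-consistency and $\eps$-path independence is within $C\eps$ of a tiered rule.
\item[(ii)] If, in addition, positions are divisible and the rule is jointly continuous in $(q,e,E)$, then that tiered rule belongs to the extended log-exponential family.
\item[(iii)] Conversely, a rule within $\delta$ of a tiered rule satisfies the three axioms and \textup{(R2)} with tolerance $C\delta$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. It does not use the necessity part of any exact characterisation. The constant it gives is large, and we have not tried to optimise it.

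\subsection{Lots}

In the lot model, $\eps$-equal treatment forces $\eps\ge\eta$, as two identical accounts and a target of one lot show. A tolerance of a bounded number of lots is enough to restore the whole divisible theory.

\begin{corollary}[Rules that trade whole lots]\label{cor:lots}
A rule in the lot model is regular and satisfies the three axioms with some finite tolerance if and only if it is within a finite distance of a tiered rule. Every tiered rule arises in this way, with distance $\eta$ and tolerance $C\eta$.
\end{corollary}

\begin{proof}
The equivalence follows from parts (i) and (iii) of Theorem~\ref{thm:main}. Given a tiered rule, round each residual up or down to a whole number of lots so as to preserve the total. The result is feasible and within $\eta$ of the tiered rule, so part (iii) applies.
\end{proof}

\section{The limits of stability}\label{sec:limits}

\subsection{The error bound}

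The rate in Theorem~\ref{thm:main} cannot be improved. Start from proportional division and, at one problem, move $\delta$ units between two identical accounts. The new rule has tolerance at most $C\delta$, and it is not within less than $\delta$ of any tiered rule.

Nor can the average in \eqref{eq:average} be replaced by a maximum. Take one position of size $2n$ and $n$ positions of size one, all with equity $x$, and the target $2n$. Modify unweighted CEA at these problems by closing the small positions and leaving the large one intact. This rule is within $1$ of CEA. A tiered rule at finite distance from it must use CEA or $b(x)<0$ at equity $x$. At the target $2n$, either choice leaves the large account with $n+o(1)$ rather than $2n$.

\subsection{Equal treatment}

Without equal treatment, the exact rules are known from \citet{schlegel}. That characterisation is not stable.

\begin{proposition}[Instability without equal treatment]\label{prop:asym}
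For every $\eps>0$, the divisible model has a continuous, exactly path-independent and $\eps$-consistent rule that is not within a finite distance of any exactly consistent and path-independent rule.
\end{proposition}

The proof is in Appendix~\ref{app:limits}. In an exact rule, a third account in the same priority class forces the other two into the log-exponential family, however small its weight. With a positive tolerance, an account of very small weight no longer has this effect.

\begin{remark}[Asymptotic equal treatment suffices]\label{rem:asymptotic}
The rule in Proposition~\ref{prop:asym} violates equal treatment by an amount linear in the position. Smaller violations are harmless. Under (R1), the first axiom in Theorem~\ref{thm:main}(i) can be replaced by the following condition: for each pair of accounts $i,j$ and each common equity, the two-account problems with $q_i=q_j=Q$ satisfy $\sup_E|r_i-r_j|=o(Q)$ as $Q\to\infty$. Appendix~\ref{app:limits} verifies this.
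\end{remark}

\subsection{Regularity}

Regularity is redundant at $\eps=0$, but at no positive tolerance. A rule can use arbitrarily small perturbations of its output to record how the next stage should be treated.

\begin{proposition}[Instability without regularity]\label{prop:irregular}
For every $\eps>0$, the divisible model has a rule that satisfies the three axioms with tolerance $\eps$ and is not within a finite distance of any tiered rule.
\end{proposition}

This is also proved in Appendix~\ref{app:limits}.

\section{Conclusion}

Among regular rules, allowing bounded errors in equal treatment, consistency and path independence adds only bounded perturbations of the tiered log-exponential rules. The size of the perturbation is of the same order as the tolerance. In particular, the collapse to fixed priority orders under indivisibility disappears when a bounded number of lots of slack is allowed. Our argument uses the full domain of unbounded positions. We do not know whether the linear bound survives when the axioms are imposed only below a leverage cap, or how small the constant can be.

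\clearpage
\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix a rule satisfying the hypotheses of part (i). All constants in $O(\cdot)$ are absolute, and $a\approx a'$ means $\|a-a'\|=O(\eps)$. The case $\eps=0$ is included. Equities are denoted by $x,y,z$.

Sections~\ref{app:tracks} and~\ref{app:complete} translate the axioms into properties of plane curves. Section~\ref{app:one} identifies the curves for two accounts with the same equity, and Section~\ref{app:two} treats different equities. Section~\ref{app:assembly} assembles the tiered rule.

\subsection{Two-account problems and tracks}\label{app:tracks}

\begin{lemma}[Two-account maps]\label{lem:rho}
There are maps $\rho^{xy}$, assigning a feasible allocation to every $q\in\R_+^2$ and $E\in[0,q_1+q_2]$, with the following properties.
\begin{enumerate}
\item[(a)] $r(q,(x,y),E)\approx\rho^{xy}(q,E)$ at every two-account problem, whatever the labels.
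\item[(b)] $\rho^{xy}(q,E)-\rho^{xy}(q',E')=O(\|q-q'\|+|E-E'|+\eps)$.
\item[(c)] Up to $O(\eps)$, the map $\rho^{xy}$ satisfies \textup{(DPI)} and \textup{(UPI)}, and exchanging coordinates turns it into $\rho^{yx}$.
\item[(d)] Every divisible three-account problem has a feasible allocation whose restriction to each pair agrees, up to $O(\eps)$, with $\rho$ at the total of that pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix two accounts and their equities, which we suppress. By (DPI) and feasibility,
\begin{equation}\label{eq:mono}
 -\eps\le r_i(q,E')-r_i(q,E)\le E'-E+\eps\qquad(E\le E').
\end{equation}
Assume (R1), and let $q'=q+(d,0)$ with $d\ge0$ and $E\le q_1+q_2$. At the target $q_1+q_2$, account 2 receives no more under $q'$ than under $q$. If it receives more at $E$, the two allocations coincide at some intermediate target. This also holds for lots, where their difference changes by at most one lot per step. Applying (DPI) from that common allocation gives $r_2(q',E)\le r_2(q,E)+2\eps$. The same argument for reductions, using (UPI), gives $r_2(q',E+d)\ge r_2(q,E)-2\eps$. With \eqref{eq:mono},
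\begin{equation}\label{eq:lip}
 \|r(q',E)-r(q,E)\|\le d+3\eps.
\end{equation}
Now take equal equities and $q_1=q_2$. By \eqref{eq:lip} and equal treatment, the two residuals under $q'$ differ by $O(d+\eps)$. For targets above $q_1+q_2$, feasibility gives the same bound. By consistency, in every problem,
\begin{equation}\label{eq:similar}
 e_i=e_j\quad\Longrightarrow\quad r_i-r_j=O(|q_i-q_j|+\eps).
\end{equation}
Under (R2) this holds by assumption.

Next we double the population, as in the relabelling argument of \citet{sm}. Take problems $(q,(x,y),E)$ and $(q',(x,y),E')$ on disjoint pairs, put $\Delta=\|q-q'\|+|E-E'|+\eps$, and pool them with target $E+E'$. By \eqref{eq:similar}, corresponding accounts receive residuals within $O(\Delta)$ of each other. The pairs therefore receive $E+O(\Delta)$ and $E'+O(\Delta)$. By consistency and \eqref{eq:mono}, the allocations in the two original problems differ by $O(\Delta)$. Overlapping pairs are compared through a third pair.

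Let $\rho^{xy}$ be the rule on one fixed pair of labels. In the lot model, round a real problem down to a feasible lot problem, apply the rule, and distribute the missing $O(\eta)$ units feasibly. Do the same for three accounts in (d). Since $\eta\le\eps$, all four properties follow from the preceding estimate and the axioms.
\end{proof}

A \textbf{curve} is a connected subset of $\R^2$ whose points are ordered coordinatewise. We parametrise it as $\gamma(t)=(u(t),v(t))$ with $u(t)+v(t)=t$. Both coordinates are then nondecreasing and $1$-Lipschitz. The curve is \textbf{complete} if $t$ ranges over $\R$. If a complete curve lies within $\delta$ of another curve, their parametrisations differ by $O(\delta)$. The \textbf{chord} of an arc is the difference of its endpoints.

A curve is a \textbf{$\delta$-track} for $(x,y)$ if
\[
 \bigl\|\gamma(t)-\gamma(t_0)-\rho^{xy}\bigl(\gamma(t_1)-\gamma(t_0),\,t-t_0\bigr)\bigr\|\le\delta
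 \qquad(t_0\le t\le t_1).
\]
A \textbf{track} is an $O(\eps)$-track. Arcs and translates of tracks are tracks. By Lemma~\ref{lem:rho}(b), so are curves lying within $O(\eps)$ of a track, and so are locally uniform limits of tracks with a common constant.

The \textbf{dual} maps $q-\rho^{xy}(q,q_1+q_2-E)$ also satisfy (b)--(d), and their tracks are the reflections of those of $\rho$ through the origin. Every statement about tracks therefore has a dual.

Call a function $k$ \textbf{almost monotone} if $k(t)$ lies between $k(t_0)$ and $k(t_1)$, up to $O(\eps)$, whenever $t_0\le t\le t_1$. Such a function is nondecreasing up to $O(\eps)$ or nonincreasing up to $O(\eps)$. Indeed, if $k(t_0)\le k(t_1)$ and $t_0\le t\le t'\le t_1$, then $k(t')\ge k(t_0)-O(\eps)$, and so
\[
 k(t)\le\max\{k(t_0),k(t')\}+O(\eps)\le k(t')+O(\eps).
\]
The other case is symmetric, and we let $[t_0,t_1]$ exhaust the domain.

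\begin{lemma}[Existence, comparison and substitution]\label{lem:tracks}\leavevmode
\begin{enumerate}
\item[(a)] Every $q\in\R_+^2$ is the chord of an $(x,y)$-track.
\item[(b)] The difference of the second coordinates of two $(x,y)$-tracks is almost monotone in $t$. The difference of two $1$-Lipschitz functions whose graphs are $(x,y)$-tracks is also almost monotone.
\item[(c)] Let $\gamma$ be an $(x,y)$-track, and let $g$ be an $L$-Lipschitz function on the range of its second coordinate whose graph is a $(y,z)$-track. Then $\{(u,g(v)):(u,v)\in\gamma\}$ is an $O((1+L)\eps)$-track for $(x,z)$. The same holds for substitution in the first coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $u(t)=\min\{t,\,q_1,\,\sup_E[\rho_1(q,E)-(E-t)_+]\}$. This function is nondecreasing and $1$-Lipschitz. By the analogue of \eqref{eq:mono} for $\rho$, it lies between $\rho_1(q,t)$ and $\rho_1(q,t)+O(\eps)$. It therefore defines a curve $\gamma$ from $0$ to $q$. By (DPI) and Lemma~\ref{lem:rho}(b), $\gamma(t)\approx\rho(\gamma(t_1),t)$ for $t\le t_1$. Applying (UPI) at the positions $\gamma(t_1)$ gives the track inequality.

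(b) Suppose the difference $k$ has $k(t)>\max\{k(t_0),k(t_1)\}$. By continuity, shrink the interval around $t$ until $k$ equals this maximum at both ends. The two arcs then have the same chord, so they agree up to a translation and $O(\eps)$. Hence $k(t)$ exceeds the maximum by $O(\eps)$. The lower bound is symmetric, and the same argument applies to graphs. For a $\delta$-track and a $\delta'$-track, the error is $O(\delta+\delta')$.

(c) Take a compact arc and translate so that it runs from $0$ to $(q_1,q_2)$ and $g(0)=0$. Let $q_3=g(q_2)$. Given $(u,v)$ on the arc, let $a$ be the allocation in Lemma~\ref{lem:rho}(d) at the target $u+v+g(v)$. Then $(a_1,a_2)\approx(u',v')$ for some point of the arc, and $a_3=g(v')+O((1+L)\eps)$. The triples $(u,v,g(v))$ and $(u',v',g(v'))$ are ordered coordinatewise, and their sums differ by $O((1+L)\eps)$. Both are therefore that close to $a$. Finally, $(a_1,a_3)$ agrees with $\rho^{xz}$ up to $O(\eps)$.
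\end{proof}

\subsection{Complete tracks}\label{app:complete}

Call a slope $\sigma\in[0,\infty]$ \textbf{straight} for $(x,y)$ if the line of that slope is a $\delta$-track for some finite $\delta$. The slopes $0$ and $\infty$ are always straight. If $v(t)/t\to m_\pm$ as $t\to\pm\infty$, the curve has \textbf{end slopes} $(\sigma_-,\sigma_+)$, where $\sigma_\pm=m_\pm/(1-m_\pm)$.

\begin{lemma}[End slopes]\label{lem:complete}
Fix a pair $(x,y)$.
\begin{enumerate}
\item[(a)] A complete track has end slopes, and the lines with these slopes are tracks. No slope strictly between them is straight. If they are equal, the track is within $O(\eps)$ of a line.
\item[(b)] Two complete tracks with the same end slopes agree up to a translation and $O(\eps)$.
\item[(c)] For every $\sigma\in(0,\infty)$, either the line of slope $\sigma$ is a track, or $\sigma$ lies strictly between the end slopes of a complete track. In particular, every line of straight slope is a track.
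\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparison with a translate shows that $\Delta_s(t)=v(t+s)-v(t)\in[0,s]$ is almost monotone in $t$. Its upper and lower limits at $+\infty$ therefore differ by $O(\eps)$. Summing increments shows that all limit points of $sv(t)/t$ lie between them. Since $s$ is arbitrary, $m_+$ exists. The same holds at $-\infty$, and
\begin{equation}\label{eq:increments}
 \limsup_{t\to\pm\infty}|\Delta_s(t)-m_\pm s|=O(\eps)\qquad\text{for every }s>0.
\end{equation}
Passing to the limit in the track inequality shows that the two lines are tracks. If $m_-=m_+$, almost monotonicity gives $\Delta_s(t)\approx m_+s$ for all $s,t$. If $m$ is strictly between $m_-$ and $m_+$, then $v(t)-mt$ has the same infinite limit at both ends. By comparison, the corresponding line is not a $\delta$-track for any finite $\delta$.

(b) By (a) and symmetry, assume $m_-<m_+$. Let $k_a(t)=\widetilde v(t)-v(t+a)$, where $v,\widetilde v$ are the second coordinates. For a fixed $\delta=O(\eps)$, each $k_a$ is nondecreasing up to $\delta$ or nonincreasing up to $\delta$. The two corresponding sets of $a$ are closed and cover $\R$.

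Choose $s$ with $(m_+-m_-)s$ large compared with $\eps$, and an interval of length $s$ far to the left. By \eqref{eq:increments}, $k_a$ falls by more than $\delta$ on this interval when $a$ is large. Similarly, $k_a$ rises by more than $\delta$ somewhere when $-a$ is large. Both sets are thus nonempty, so they intersect. At a common point, $k_a$ is constant up to $\delta$.

(c) Let $m=\sigma/(1+\sigma)$ and call $H(t)=v(t)-mt$ the height of a curve. Suppose the line is not a $C_0\eps$-track, where $C_0$ is a large absolute constant. Then Lemma~\ref{lem:tracks}(a) gives a track, on a parameter interval of some length $\ell$, whose height is zero at both ends and somewhere exceeds $C_0\eps/2$ in absolute value. Say it is positive there; the other sign is symmetric.

Let $H_Q$ be the height of the track from $0$ to $Q(1-m,m)$. Compare it with translates of the short track. For $C_0$ large, there is $d>0$, independent of $Q$, such that every $t\in[\ell,Q-\ell]$ has a point $t'$ with
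\[
 |t'-t|\le\ell,\qquad H_Q(t')\le H_Q(t)-d.
\]
A minimiser of $H_Q$ is thus within $\ell$ of an endpoint, so $H_Q\ge-\ell$. Iterating from the midpoint gives
\begin{equation}\label{eq:growth}
 H_Q(Q/2)\ge d\lfloor Q/(2\ell)\rfloor-\ell.
\end{equation}
Since $H_Q$ is $1$-Lipschitz, the distance from its maximiser to both endpoints tends to infinity. Translate the maximiser to the origin and take a locally uniform subsequential limit. This is a complete track with $H\le0$, so $m_+\le m\le m_-$. By (a), equality on either side would make the line a track with a constant independent of $C_0$. This is excluded for $C_0$ large.
\end{proof}

Let $S^{xy}$ be the set of straight slopes in $(0,\infty)$. By part (c), the corresponding lines are tracks with a common constant, so $S^{xy}$ is closed in $(0,\infty)$. Lemma~\ref{lem:rho}(c) and substitution give
\begin{equation}\label{eq:groupoid}
 1\in S^{xx},\qquad S^{yx}=(S^{xy})^{-1},\qquad S^{xy}S^{yz}\subseteq S^{xz}.
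\end{equation}

\subsection{Accounts with equal equity}\label{app:one}

Put $f_\alpha(u)=\alpha\log(1+e^{u/\alpha})$ for $\alpha>0$ and $f_0(u)=u_+$. Differentiating in $\alpha$ shows that $|f_\alpha-f_{\alpha'}|\le|\alpha-\alpha'|\log2$.

\begin{lemma}[Approximate associativity]\label{lem:assoc}
Let $f:\R\to\R$ be nondecreasing and $1$-Lipschitz, with $f(u)\to0$ at $-\infty$ and $f(u)-u\to0$ at $+\infty$. Put $u\oplus v=v+f(u-v)$. Suppose that $\oplus$ is associative up to $O(\eps)$ and that
\begin{equation}\label{eq:convex}
 f(u+s)-f(u)\le f(u'+s)-f(u')+O(\eps)\qquad(u\le u',\ s\ge0).
\end{equation}
Then $f\approx f_\alpha$ for $\alpha=f(0)/\log2$.
\end{lemma}

\begin{proof}
Let $h=f(0)$. Both $f$ and $f_\alpha$ lie between $u_+$ and $u_++h$, so we may assume $h>K\eps$ for a large absolute constant $K$. The operation $\oplus$ is nondecreasing and $1$-Lipschitz in each argument and commutes with translations. It satisfies $u\oplus v\ge\max\{u,v\}$ and $u\oplus u=u+h$. Expressions of bounded length can be rebracketed at a cost $O(\eps)$.

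\emph{Step 1: the larger argument matters.}
Associativity at $(0,0,0)$ gives $f(h)-f(-h)\approx h$. For $0<s\le2h$, cover $[-h,h]$ by at most $4h/s$ consecutive intervals of length $s$ with left endpoints below $h$. On one of them $f$ increases by at least $s/4-O(\eps)$. By \eqref{eq:convex}, the same holds on $[u,u+s]$ for $u\ge h$. A longer interval can be cut into pieces with lengths in $[h,2h]$, and on each piece $f$ gains at least a fifth of the length, since $K$ is large. The operation with its arguments exchanged corresponds to $u+f(-u)$, which satisfies the same hypotheses. Hence, for $u\ge v+h$ and $s\ge0$,
\begin{equation}\label{eq:expand}
 (u+s)\oplus v-u\oplus v\ge\frac s5-O(\eps),\qquad
 v\oplus(u+s)-v\oplus u\ge\frac s5-O(\eps).
\end{equation}

\emph{Step 2: commutativity.}
In this step write $\oplus$ as juxtaposition. For $k=2,3$, the power $u^k$ is $u$ plus a constant, so $u^kv^k\approx(uv)^k$. Therefore
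\[
 u(uv)^2v\approx u^3v^3\approx(uv)^3\approx u(vu)^2v.
\]
The middle factors are $uv+h$ and $vu+h$, and both are at least $\max\{u,v\}+h$. Two applications of \eqref{eq:expand} give $uv\approx vu$.

\emph{Step 3: contraction.}
With $\theta=1-5^{-8}$, we claim that
\begin{equation}\label{eq:contract}
 |u\oplus v-u\oplus v'|\le\theta|v-v'|+O(\eps)\qquad(v,v'\le u+2h).
\end{equation}
Let $s=v-v'\ge0$. The left side equals $s-[(u+s)\oplus v-u\oplus v]$. Now $v$ is the $\oplus$-sum of eight copies of $v-3h\le u-h$. Adding these copies one at a time and using \eqref{eq:expand} bounds the bracket below by $5^{-8}s-O(\eps)$.

\emph{Step 4: a logarithm on the integers.}
Adjoin the neutral element $c(0)=-\infty$ and define
\[
 c(2^k+n)=kh\oplus c(n)\qquad(k\ge0,\ 0\le n<2^k).
\]
By induction, $c(2n)=c(n)+h$, and $kh\le c(n)\le(k+1)h$ for $2^k\le n<2^{k+1}$. Moreover,
\[
 c(2^k+n)\approx kh\oplus c(n)\qquad(0\le n<3\cdot2^k).
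\]
To check this, take $0\le p<2^k$. For $n=2^k+p$, both sides are approximately $(k+1)h\oplus c(p)$. For $n=2^{k+1}+p$, both are approximately $(k+1)h\oplus kh\oplus c(p)$.

Let $m\ge n\ge1$ and write $m=2^k+m'$ with $0\le m'<2^k$. Then
\[
 c(m)\oplus c(n)\approx kh\oplus\bigl(c(m')\oplus c(n)\bigr),\qquad
 c(m+n)\approx kh\oplus c(m'+n),
\]
and both inner terms are at most $(k+2)h$. By \eqref{eq:contract}, the error $|c(m)\oplus c(n)-c(m+n)|$ is at most $\theta$ times the error for $(m',n)$, plus $O(\eps)$. The error vanishes if either integer is zero, and exchanging the integers changes it by $O(\eps)$. Since $\theta<1$, induction on $m+n$ gives, uniformly,
\begin{equation}\label{eq:add}
 c(m)\oplus c(n)\approx c(m+n).
\end{equation}

Next let $m\ge1$ and $n=2^k+n'$ with $0<n'<2^k$. By \eqref{eq:add},
\[
 c(mn)\approx(c(m)+kh)\oplus c(mn'),\qquad
 c(m)+c(n)=(c(m)+kh)\oplus(c(m)+c(n')).
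\]
Both second arguments are at most $c(m)+(k+2)h$. Also $c(2^km)=c(m)+c(2^k)$ exactly. Induction on $n$, using \eqref{eq:contract}, gives $c(mn)\approx c(m)+c(n)$ uniformly. Hence $c(m^j)/j\approx c(m)$, and letting $j\to\infty$ gives $c(m)\approx\alpha\log m$. Now \eqref{eq:add} says that $f\approx f_\alpha$ at the dense set of points $\alpha\log(m/n)$. Both functions are continuous.
\end{proof}

Call an equity $x$ \textbf{neutral} if every line of nonnegative slope is an $(x,x)$-track. Call it \textbf{positive with scale $\alpha\ge0$} if the graph of $f_\alpha$ is an $(x,x)$-track, and \textbf{negative with scale $\alpha$} if the graph of $u\mapsto-f_\alpha(-u)$ is one. Duality exchanges positive and negative. A scale remains valid if it is changed by $O(\eps)$.

\begin{lemma}[Three kinds of equity]\label{lem:kinds}
Every equity is neutral, positive or negative.
\end{lemma}

\begin{proof}
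By \eqref{eq:groupoid}, $S^{xx}$ is a closed subgroup of $(0,\infty)$. If it is the whole group, $x$ is neutral. Otherwise $S^{xx}\cup\{0\}$ has a largest element $\sigma_0<1$. Apply Lemma~\ref{lem:complete}(c) to a slope in $(\sigma_0,1)$. By part (a) of that lemma, the resulting complete track has end slopes $\sigma_0$ and $1$ in some order. By duality, assume they are $(\sigma_0,1)$.

Comparison with the diagonal shows that $u(t)-v(t)$ is nondecreasing up to $O(\eps)$. Replace it by its supremum over $(-\infty,t]$. This moves the track by $O(\eps)$ and makes it the graph of a nondecreasing $1$-Lipschitz function $f$ on $\R$. By substitution, the graph of $f\circ f$ is a track. Its end slopes are $(\sigma_0^2,1)$. The straight slope $\sigma_0$ cannot lie strictly between them, so $\sigma_0=0$.

By Lemma~\ref{lem:complete}(b), the graph of $f\circ f$ is within $O(\eps)$ of a translate of the graph of $f$. Thus $f(v)-v$ is bounded on the range of $f$. This function is nonincreasing and tends to $+\infty$ at $-\infty$. It follows that $f$ is bounded below and that $f(v)-v$ has a finite limit at $+\infty$. Translate the graph so that both limits in Lemma~\ref{lem:assoc} are zero.

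The increment $f(u+s)-f(u)$ is almost monotone with limits $0$ and $s$, which gives \eqref{eq:convex}. For fixed $v,v'$, the functions $u\mapsto(u\oplus v)\oplus v'$ and $u\mapsto u\oplus(v\oplus v')$ are $1$-Lipschitz and their graphs are tracks. Their difference tends to zero at both ends, so it is $O(\eps)$ by comparison. Lemma~\ref{lem:assoc} applies.
\end{proof}

\subsection{Accounts with different equities}\label{app:two}

Call $x$ and $y$ \textbf{commensurable} if $S^{xy}\ne\emptyset$. This is an equivalence relation by \eqref{eq:groupoid}. Write $x\succ y$ if some complete $(x,y)$-track has end slopes $(0,\infty)$. By Lemma~\ref{lem:complete}, incommensurable equities satisfy $x\succ y$ or $y\succ x$. Call $(x,y)$ \textbf{separated} if the \textbf{corner}
\[
 \{(u,0):u\le0\}\cup\{(0,v):v\ge0\}
\]
is an $(x,y)$-track. This means that $x$ has priority over $y$ up to $O(\eps)$.

\begin{lemma}[Order]\label{lem:order}
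On a set of pairwise incommensurable equities, $\succ$ is a strict linear order. If $x\succ y\succ z$ and either $(x,y)$ or $(y,z)$ is separated, then $(x,z)$ is separated.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a complete track witnessing $x\succ y$. We claim that
\begin{equation}\label{eq:order}
 \rho_2^{xy}((Q,Q),E)\le\rho_1^{xy}((Q,Q),E)+O(\eps),\qquad
 \rho^{xy}((Q,Q),Q)=(Q,0)+o(Q).
\end{equation}
The second statement follows from the arc with parameter interval $[-Q,Q]$ and Lemma~\ref{lem:rho}(b). For the first, the end slopes and continuity give an arc of $\Gamma$ with chord $(Q,Q)$. Let $k=v-u$. Suppose its maximum on the arc is attained at $t$ and exceeds the common endpoint value by $d$. Let $s$ be the distance from $t$ to the nearer endpoint. The increment of $k$ on $[t-s,t]$ exceeds that on $[t,t+s]$ by at least $d$. By \eqref{eq:increments} and almost monotonicity, these increments are nondecreasing up to $O(\eps)$. So $d=O(\eps)$.

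By \eqref{eq:order}, $\succ$ is asymmetric. Suppose $x\succ y\succ z\succ x$, and apply Lemma~\ref{lem:rho}(d) to three positions $Q$ and the target $3Q/2$. The first part of \eqref{eq:order} makes every residual $Q/2+O(\eps)$, contradicting the second part for large $Q$.

Suppose $(y,z)$ is separated. Let $a$ be the allocation in Lemma~\ref{lem:rho}(d) for the positions $(q_1,q_1,q_3)$ and the target $2q_1$. Separation gives $a_3\approx0$ or $a_2\approx q_1$, and \eqref{eq:order} gives $a_2\le a_1+O(\eps)$. In both cases $(a_1,a_3)\approx(q_1,0)$. Thus the $(x,z)$-track from $0$ to $(q_1,q_3)$ passes within $O(\eps)$ of $(q_1,0)$, and $(x,z)$ is separated. The other case is dual.
\end{proof}

\begin{lemma}[Links]\label{lem:links}
If $x\succ y$, then $(x,y)$ is separated or one of the following holds.
\begin{enumerate}
\item[(a)] $x$ is positive, $y$ is neutral, and $v=e^{u/\alpha}$ is an $(x,y)$-track for some $\alpha>0$.
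\item[(b)] $x$ is neutral, $y$ is negative, and $-u=e^{-v/\beta}$ is an $(x,y)$-track for some $\beta>0$.
\item[(c)] For some $\alpha,\beta>0$, $x$ is positive with scale $\alpha$, $y$ is negative with scale $\beta$, and $e^{u/\alpha}+e^{-v/\beta}=1$ is an $(x,y)$-track.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be a complete track with end slopes $(0,\infty)$. At its upper end $u=o(v)$. Hence there are points $(u_n,v_n)\in\Gamma$, with $v_n-n\to\infty$, such that $u$ varies by at most $1/n$ on the arc $|v-v_n|\le n$. We call these the vertical arcs.

If $y$ is positive with scale $\beta$, the images of $\Gamma$ under $(u,v)\mapsto(u-u_n,f_\beta(v-v_n))$ are tracks by substitution. They converge to the corner, so $(x,y)$ is separated. Dually, the same holds if $x$ is negative. If both equities are neutral, two substitutions show that $t\Gamma$ is a track for $0<t\le1$, and these curves converge to the corner as $t\to0$.

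By duality, it remains to treat $x$ positive, with scale $\alpha$, and $y$ neutral or negative. Then $v$ is bounded below on $\Gamma$. Otherwise, for every $c$, the image of $\Gamma$ under $(u,v)\mapsto(f_\alpha(u+c),v)$ would be a complete track with both end slopes infinite. Its first coordinate would vary by $O(\eps)$, by Lemma~\ref{lem:complete}(a), and this is false for large $c$. Translate so that $\inf v=0$.

\medskip\noindent\emph{The case of neutral $y$.}
For $\tau\ge0$ let $A_\tau(u,v)=(u,e^{-\tau}v)$. Then $A_\tau\Gamma$ is a complete track with the same end slopes and the same horizontal asymptote as $\Gamma$. By Lemma~\ref{lem:complete}(b), it is within $O(\eps)$ of $\Gamma+(a(\tau),0)$ for some $a(\tau)$. Since $A_{\tau'}$ is $1$-Lipschitz, the horizontal translates of $\Gamma$ by $a(\tau+\tau')$ and by $a(\tau)+a(\tau')$ are within $O(\eps)$ of each other. The vertical arcs then give
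\[
 a(\tau+\tau')\approx a(\tau)+a(\tau').
\]
They also give $a(\tau)\ge-O(\eps)$, because $A_\tau\Gamma$ lies weakly to the right of $\Gamma$. As in \citet{hyers}, the limit of $2^{-n}a(2^n\tau)$ exists, is additive and is within $O(\eps)$ of $a(\tau)$. It is nonnegative, so it equals $\alpha'\tau$ for some $\alpha'\ge0$.

Consequently, for every $(u_0,v_0)\in\Gamma$, the curve $\{(u_0-\alpha'\tau,e^{-\tau}v_0):\tau\ge0\}$ lies within $O(\eps)$ of $\Gamma$. Here $v_0$ can be arbitrarily large. If $\alpha'>0$, these curves contain a translate of every compact arc of $v=e^{u/\alpha'}$, which proves (a). If $\alpha'=0$, the segment from $(u_0,0)$ to $(u_0,v_0)$ is within $O(\eps)$ of $\Gamma$. So is the horizontal half-line ending at $(u_0,0)$, because $\Gamma$ is monotone and $v\ge0$. Then $(x,y)$ is separated.

\medskip\noindent\emph{The case of negative $y$.}
Let $\beta$ be its scale. By duality, $u$ is bounded above on $\Gamma$, and we may assume $\alpha\le\beta$. Translate so that $\sup u=0$, and use the coordinates $(s,v)$ with $s=-u$. Then $\Gamma$ is a decreasing curve in $\R_+^2$ with both axes as asymptotes. If it passes within $O(\eps)$ of the origin, $(x,y)$ is separated. Adjoin the endpoint $p_\infty=(0,\infty)$, and let ``beyond'' mean farther from $p_\infty$ along $\Gamma$.

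\emph{Step 1: self-similarity.}
Define $v*_\beta v'$ by
\[
 1-e^{-(v*_\beta v')/\beta}=(1-e^{-v/\beta})(1-e^{-v'/\beta}),
\]
with $*_0=\min$, and put $(s,v)\cdot(s',v')=(s+s',v*_\beta v')$. The point $p_\infty$ is neutral for this product. For $0<v<\infty$, the graph of $v'\mapsto v*_\beta v'$ is an arc of a translate of the graph of $-f_\beta(-v')$; for $v=0$ it is horizontal. Hence $p\cdot\Gamma$ is a track for every $p\in\Gamma$. It ends at $p$ and has the asymptote $v=0$. By comparison,
\begin{equation}\label{eq:self}
 p\cdot\Gamma\text{ and the part of $\Gamma$ beyond $p$ are within $O(\eps)$ of each other.}
\end{equation}
In particular, by \eqref{eq:self} and its dual,
\begin{equation}\label{eq:double}
 (s,v)\in\Gamma\quad\Longrightarrow\quad
 (2s,\,v*_\beta v)\text{ and }(s*_\alpha s,\,2v)\text{ are within $O(\eps)$ of }\Gamma.
\end{equation}
Now $v*_\beta v\ge v-\beta\log2$, and likewise for $*_\alpha$. Applying the two operations in succession gives a point of $\Gamma$ whose coordinates are at least $2s-\alpha\log2-O(\eps)$ and $2v-2\beta\log2-O(\eps)$. It cannot exceed $(s,v)$ in both coordinates. So every point of $\Gamma$ satisfies
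\[
 s\le\alpha\log2+O(\eps)\qquad\text{or}\qquad v\le2\beta\log2+O(\eps).
\]
Fix an absolute constant $K$, large compared with the constants so far. If $\beta\le K\eps$, the last display shows that $(x,y)$ is separated. Otherwise, the points of $\Gamma$ with $v=2\beta$ have $s\le\beta$.

\emph{Step 2: choosing the model curve.}
Let $\tau(v)=-\log(1-e^{-v/\beta})$, so that $\tau(v*_\beta v')=\tau(v)+\tau(v')$. The number $\tau_*=\tau(2\beta)$ is absolute. We have $|\tau'(v)|\le1/v$ for all $v>0$, and $|\tau'(v)|\ge1/(4v)$ for $v\le2\beta$.

We may assume that $\Gamma$ misses the origin. Along $\Gamma$, the quantity $(v-K\eps)\tau(v)-\tau_*s$ is positive at $v=2\beta$ and negative for small $v>0$. Let $p_0=(s_0,v_0)$ be a zero with $0<v_0<2\beta$, and put $\alpha'=s_0/\tau(v_0)$. Then
\[
 v_0=\tau_*\alpha'+K\eps\le s_0+K\eps.
\]
If $s_0=O(\eps)$, then $(x,y)$ is separated, so in particular we may assume $s_0>0$. Define
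\[
 D(s,v)=s-\alpha'\tau(v).
\]
This function is additive under the product, vanishes at $p_\infty$ and $p_0$, and is $O(1)$-Lipschitz on $v\ge v_0/2$. Its zero set is the model curve $e^{-s/\alpha'}+e^{-v/\beta}=1$. Let $\Gamma_1$ be the arc from $p_\infty$ to $p_0$, and $\Gamma_2$ the part beyond $p_0$.

\emph{Step 3: the arc $\Gamma_1$.}
Let $M=\max_{\Gamma_1}|D|$, attained at $p$. By \eqref{eq:self}, some $p'\in\Gamma$ has $p\cdot p'\approx p_0$. We may take $p'\in\Gamma_1$: otherwise $p\cdot p_0$ lies coordinatewise between $p_0$ and $p\cdot p'$, and we replace $p'$ by $p_0$. Then $D(p)+D(p')\approx0$. Here and in the next estimate, all points have $v\ge v_0/2$ by the choice of $K$.

Let $p''$ be whichever of $p,p'$ is nearer to $p_\infty$, so that $|D(p'')|\ge M-O(\eps)$. The point $p''\cdot p''$ is within $O(\eps)$ of $\Gamma$ and satisfies $s\le s_0+O(\eps)$ and $v\ge v_0-O(\eps)$. It is therefore within $O(\eps)$ of $\Gamma_1$. Hence $2|D(p'')|\le M+O(\eps)$, which gives $M=O(\eps)$.

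\emph{Step 4: the arc $\Gamma_2$.}
Write the model curve as $v=\psi(s)$ and put $V(s,v)=v-\psi(s)$. On $\Gamma_2$ we have $|V|\le v_0$, which is $O(\eps)$ if $\alpha'\le\eps$. If $\alpha'>\eps$, then $|\psi'|\le4v_0/\alpha'=O(1)$ on $s\ge s_0$, so $V$ is $O(1)$-Lipschitz there. By \eqref{eq:self}, each point of $\Gamma_2$ is within $O(\eps)$ of some $p_0\cdot p$ with $p\in\Gamma$. If $p\in\Gamma_1$, then $D(p_0\cdot p)=D(p)\approx0$, and so $V(p_0\cdot p)\approx0$. If $p=(s,v)\in\Gamma_2$, then
\[
 |V(p_0\cdot p)|=|v_0*_\beta v-v_0*_\beta\psi(s)|\le(1-e^{-2})\,|V(p)|,
\]
since $v\mapsto v_0*_\beta v$ has Lipschitz constant $1-e^{-v_0/\beta}$ on $\R_+$. Thus
\[
 \sup_{\Gamma_2}|V|\le(1-e^{-2})\sup_{\Gamma_2}|V|+O(\eps),
\]
and the supremum is $O(\eps)$. With Step 3, this shows that the model curve is a track.

\emph{Step 5: matching the scales.}
By \eqref{eq:double}, the point $(s_0*_\alpha s_0,2v_0)$ is within $O(\eps)$ of $\Gamma_1$. Step 3 gives
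\[
 s_0*_\alpha s_0\approx\alpha'\tau(2v_0)=s_0*_{\alpha'}s_0.
\]
We have $s*_\alpha s=s-s\kappa(\alpha/s)$, where $\kappa(\xi)=\xi\log(2-e^{-1/\xi})$ and $\kappa(0)=0$. Strict concavity of $t\mapsto\log(2-e^{-t})$ gives $\kappa'>0$, and $\kappa'(0+)=\log2$. So $\kappa'$ is bounded away from zero on bounded intervals. Since $\alpha'/s_0\le1/\tau_*$, it follows that $\min\{|\alpha-\alpha'|,s_0\}=O(\eps)$. Either $(x,y)$ is separated, or $\alpha'$ is also a scale of $x$ and (c) holds.
\end{proof}

\subsection{Constructing the tiered rule}\label{app:assembly}

\begin{lemma}[Finitely many equities]\label{lem:finite}
For every finite set $X$ of equities, some tiered rule agrees with $\rho^{xy}$ up to $O(\eps)$ for all $x,y\in X$. The constant does not depend on $X$.
\end{lemma}

\begin{proof}
It suffices to find a tiered rule whose two-account paths of awards are tracks. For a finite rule with parameters $b_1,b_2$, the path to a positive position vector is the arc along which $\varphi_{b_2}(v)$ is an affine function of $\varphi_{b_1}(u)$. This description is invariant under translation.

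In each commensurability class of $X$, choose straight slopes from one member to all members, and take as representative the member $x$ with the largest chosen slope. By \eqref{eq:groupoid}, each $y$ in the class then has a slope $w_y\in S^{xy}$ with $w_y\le1$, and $w_x=1$.

Order the representatives by $\succ$ and apply Lemma~\ref{lem:links} to consecutive ones. Cut the list into blocks wherever the lemma gives separation. At most two applications of Lemma~\ref{lem:order} show that any two representatives in different blocks are separated. The blocks will be the tiers. Within a block, the kinds advance strictly in the order positive, neutral, negative. There are three possibilities.

If the block has one member, use $b=0$ if it is neutral. If it is positive or negative with scale $\alpha>0$, use $b=1/\alpha$ or $b=-1/\alpha$. For scale zero, use CEL or CEA, respectively. Up to an exchange of coordinates, the paths of these rules are arcs of the tracks in the definition of the three kinds, or limits of such arcs.

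If the block is a pair linked as in Lemma~\ref{lem:links}(c), use the parameters $1/\alpha$ and $-1/\beta$. The paths for equal equities are tracks as before, and those for different equities are arcs of the linking curve.

Otherwise the block contains a neutral member $y$ with one or two neighbours. Put $b(y)=0$, and give the neighbours the parameters $1/\alpha$ and $-1/\beta$ from Lemma~\ref{lem:links}(a) and (b). All paths involving $y$ are tracks. Let $x,z$ be neighbours, possibly equal, with positions $q_1,q_3$. The curve $\lambda\mapsto(F_\lambda(q_1,x),\lambda Q)$ is an $(x,y)$-track, and the graph of $g(v)=F_{v/Q}(q_3,z)$ on $[0,Q]$ is a $(y,z)$-track. For large $Q$, $g$ is $1$-Lipschitz. Substitution shows that the path for $(x,z)$ is a track.

Finally, put each remaining $y\in X$ in the tier of its representative $x$, with $b(y)=b(x)/w_y$ or $w(y)=w_yw(x)$. Then $F_\lambda(w_yq,y)=w_yF_\lambda(q,x)$. Every path is therefore obtained from a path for representatives by multiplying each coordinate by a straight slope that is at most one. Two substitutions show that it is a track. Equities outside $X$ can be placed in a lowest, proportional tier.
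\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (i).}
Let $r^X$ be the rule from Lemma~\ref{lem:finite}. By Tychonoff's theorem, a subnet of $(r^X)$, with finite sets directed by inclusion, converges at every divisible problem to a rule $r^\circ$. On two-account problems $r^\circ\approx\rho$. By Lemma~\ref{lem:rho} with $\eps=0$, the rules $r^X$ are uniformly Lipschitz in positions and target on these problems. Hence $r^\circ$ satisfies the three axioms exactly.

Apply Lemma~\ref{lem:finite} to $r^\circ$ with $\eps=0$. On every finite set of equities, its two-account allocations are those of a tiered rule. These allocations determine the data of that rule. One equity is in a higher tier than another exactly when it always has priority. Problems with common equity $x$ reveal whether its tier is finite, CEA or CEL, and the value of $b(x)$ in the first case. In a CEA or CEL tier, the sloping part of a path gives the ratio of the weights. The data for different finite sets are therefore compatible. After fixing one weight in each CEA or CEL tier, they define a tiered rule $r^*$ on $\Rpos$ with $r^*\approx\rho$ on all two-account problems.

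Now take any problem with at least two accounts and let $a=r(q,e,E)$. The sets
\[
 I_i=\{E':|r_i^*(q,e,E')-a_i|\le C\eps\}
\]
are closed intervals. For a pair $S=\{i,j\}$, $\eps$-consistency gives $a_S\approx r^*(q_S,e_S,a_i+a_j)$. The rule $r^*$ is consistent and continuous in the target, so the right side equals $r_S^*(q,e,E')$ for some $E'$. Thus any two of the intervals meet when $C$ is large enough. Pairwise intersecting intervals in a finite family have a common point, which proves (i).

\emph{Part (ii).}
Let $x_n\to x$, and consider two accounts with equities $x_n,x$ and equal positions $Q$. Continuity of $r$, equal treatment and \eqref{eq:average} give
\begin{equation}\label{eq:cont}
 \limsup_{n\to\infty}\ \sup_E|r_1^*-r_2^*|=O(\eps)\qquad\text{for every }Q.
\end{equation}
For equities in different tiers, the supremum is $Q$. So the tiers are open, and there is only one because $\Rpos$ is connected. For CEA or CEL, the supremum is $Q$ times one minus the ratio of the smaller weight to the larger. Hence $w$ is continuous.

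In the finite case, suppose $b(x_n)\to b'\in[-\infty,\infty]$ along a subsequence. For $0<\lambda<1$, write $G_b(\lambda,Q)=\varphi_b^{-1}(\lambda\varphi_b(Q))$, with the limits $G_{-\infty}=0$ and $G_{+\infty}=Q$. By \eqref{eq:cont}, $G_{b'}-G_{b(x)}$ is bounded. As $Q\to\infty$, $G_b(1/2,Q)/Q$ tends to $0$, $1/2$ or $1$ according as $b$ is negative, zero or positive. So $b'$ and $b(x)$ have the same sign. If both are positive, take $c>0$ smaller than both. Then $G_b(e^{-cQ},Q)/Q\to1-c/b$ for each of them, which gives $b'=b(x)$. The negative case is dual. Hence $b$ is continuous.

\emph{Part (iii).}
Let $r$ be within $\delta$ of a tiered rule $r^*$. Since $r^*$ satisfies (R2) exactly, $r$ satisfies (R2) and equal treatment with tolerance $2\delta$. By \eqref{eq:average}, the two rules differ by $O(\delta)$ on two-account problems. There $r^*$ is Lipschitz in positions and target, with an absolute constant. Substituting $r$ for $r^*$ in the exact consistency and path-independence identities therefore produces errors $O(\delta)$.
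\end{proof}

\section{Proofs for Section~\ref{sec:limits}}\label{app:limits}

The estimates \eqref{eq:mono} and \eqref{eq:lip} do not use equal treatment. Under (R1), we can therefore define tracks for a fixed pair of labelled accounts with fixed equities. Lemmas~\ref{lem:tracks} and~\ref{lem:complete} remain valid, provided that substitution involves three distinct accounts.

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
The rule ignores equity. Split the labels into triples and give earlier triples priority over later ones. Call the members of the $k$th triple $1,2,3$, and put $w=\eps/k$. Within the triple, use CEA with weights $(1,1,w)$, except when accounts 1 and 2 are both present and $q_1>q_2$.

In that case, accounts 1 and 2 follow the arc with chord $(q_1,q_2)$ of the concave graph
\[
 v=\min\{u,\,u/2,\,k\},
\]
translated to start at the origin. By concavity, this path is unique and depends continuously on the chord. While they are at $(u,v)$, account 3, if present, retains $\min\{wu,q_3\}$. The rest of its position is restored after the other two are full. The two cases agree in the limit $q_1=q_2$, so the rule is continuous. Every arc of a path is a translate of the path for its chord, so the rule is exactly path independent.

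Only the pair $\{2,3\}$ can violate consistency, and only in the exceptional case. While $v<q_2$, we have $0\le u-v\le k$, so account 3 is within $wk=\eps$ of $\min\{wv,q_3\}$. Once $v=q_2$, the pair is exactly on its weighted CEA path. Hence the rule is $\eps$-consistent.

Suppose it is within a finite distance of an exactly consistent and path-independent rule $r^*$, and set all equities to one. Since $r^*$ is monotone in the target, the two rules differ by a bounded amount on two-account problems. Thus the slope $1$ is straight for the pair $(1,2)$ under $r^*$, and the slope $w$ is straight for $(1,3)$ and $(2,3)$. By Lemma~\ref{lem:complete}(c) with $\eps=0$, these lines are exact tracks. Let $(u,v)$ run along a $(1,2)$-track of $r^*$. Three substitutions show in turn that $(u,wv)$ runs along a $(1,3)$-track, that it runs along a $(2,3)$-track, and that $(u,v)$ runs along a $(2,1)$-track. So $r^*$ treats accounts 1 and 2 symmetrically.

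At the target $3k/2$, our rule gives the larger account $k$ when the positions are $(2k,k)$, and $3k/4$ when they are $(k,2k)$. It differs from $r^*$ by at least $k/8$ at one of these problems. Since $k$ is arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:asymptotic}]
Fix two accounts with a common equity. If the diagonal were not a track, \eqref{eq:growth} would give a discrepancy growing linearly in their common position. So the diagonal is a track. Consistency then gives $O(\eps)$-equal treatment in every problem, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irregular}]
Let $A\subset\Rpos$ be countable, dense and linearly independent over the rationals. Start from the rule that gives priority to accounts whose positions lie in $A$ and divides proportionally within each of the two groups. It satisfies equal treatment and consistency exactly. Fix a small $\delta>0$. At each two-account problem with more than one feasible allocation, perturb the allocation feasibly by at most $\delta$ as follows.

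If both accounts are in the same group, make both residuals and both reductions lie outside $A$. This excludes only countably many choices. Otherwise, say $q_1\in A$ and $q_2\notin A$. If $E\ge q_1$, choose $r_1\in A$ and $r_2\notin A$. If $E<q_1$, choose $q_1-r_1\in A$ and $q_2-r_2\notin A$. These choices exist because $A$ is dense and a number is a sum of two elements of $A$ in at most one way, up to order.

Consider the second stage in (DPI) or (UPI). Either it uses the same exact rule as the first stage, proportional division or priority to account 1, up to $\delta$; or one of its positions is at most $\delta$, so that all its feasible allocations are within $\delta$ of each other. Both exact rules are Lipschitz and path independent. All three axioms therefore hold with tolerance $O(\delta)$, which is at most $\eps$ for small $\delta$.

Two accounts with the same equity and nearly equal large positions, exactly one of which lies in $A$, receive arbitrarily different residuals at a suitable target. So (R2) fails for every finite tolerance. By Theorem~\ref{thm:main}(iii), the rule is not within a finite distance of a tiered rule.
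\end{proof}

\end{document}
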